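\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\def\er{\mathbb R}
\def\en{\mathbb N}
\def\zet{\mathbb Z}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Tr{\operatorname{Tr}}
\def\spt{\operatorname{spt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Tube measure and the failure of Frostman's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of $\er^d$, $d\ge2$, is not tube-null if it carries a nonzero measure
whose projections to hyperplanes have uniformly bounded densities. We show that
the converse, Frostman's lemma for tubes, is false for Borel sets. There is a
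$G_\delta$ subset of the unit ball, of dimension $d-1$, which has almost the
same tube measure as the ball, although all its compact subsets are tube-null.
Moreover, tube measure is not a Choquet capacity, and the $G_\delta$ sets which
are not tube-null form a non-analytic class. Hence no Borel condition on
measures can replace the bound on projections.
\end{abstract}

\maketitle

\section{Introduction}

A set $E\subset\er^d$ is \textit{tube-null} if it can be covered by
neighborhoods of lines with arbitrarily small total cross section. These sets
come from Fourier analysis: Carbery, Soria and Vargas \cite{CSV} proved that
every tube-null subset of the unit ball is a set of divergence in the
localization problem for spherical Fourier integrals. The corresponding outer
measure $\tau$, the \textit{tube measure}, was studied by Cs\"ornyei and
Wisewell \cite{CW}. Sets of $\sigma$-finite $(d-1)$-dimensional measure are
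tube-null \cite{CSV}, and so are the Koch curve \cite{Har} and the Sierpi\'nski
carpet \cite{PSSW}, \cite{OR}.

The standard way of showing that $E$ is \textit{not} tube-null is to find a
measure $\mu$ such that
\begin{equation}\label{frostman}
\mu(E)>0\quad\text{and}\quad \mu(T)\le r^{d-1}
\ \text{ for each tube $T$ of radius $r$}.
\end{equation}
In this way Carbery, Soria and Vargas \cite{CSV} found examples of any dimension
above $d-\frac12$. Shmerkin and Suomala \cite{SS} reached the least possible
dimension $d-1$; see also \cite{Car} and \cite{Orp}. All the sets which we know
from the literature not to be tube-null satisfy \eqref{frostman}.

The Frostman problem for tubes is whether this method is complete: does every
Borel set which is not tube-null satisfy \eqref{frostman}? A weaker question is
whether such a set at least contains a compact set which is not tube-null. For
balls in place of tubes both answers are positive, by Frostman's lemma and the
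theorem of Davies \cite{Dav}; see \cite[Chapter 8]{Mat}. Davies and Rogers
\cite{DR} showed that mass distributions can be missing for a Hausdorff measure
on a specially constructed compact metric space. For tubes, as far as we know,
neither question has been answered.

We answer both in the negative, in every dimension $d\ge2$. Let $B$ be the open
unit ball. For each $\ep>0$ we construct a $G_\delta$ set $G\subset B$ of
Hausdorff dimension $d-1$ such that
$$
\tau(G)\ge(1-\ep)\,\tau(B),\qquad
\tau(K)=0\ \text{ for each compact }K\subset G,
$$
see Theorem \ref{t:main} and Corollary \ref{c:frostman}. Neither the dimension
nor the Borel class can be lowered. Sets of smaller dimension are tube-null,
and an $F_\sigma$ set is tube-null as soon as its compact subsets are.

In Section~\ref{s:tube} we compare $\tau$ with its weighted version $\tau_w$
and with the content defined by the measures from \eqref{frostman}. The last two
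are dual on compact sets. The set $G$ is large even for $\tau_w$, so the duality
breaks down on $G_\delta$ sets. We do not decide whether $\tau$ and $\tau_w$
have the same \textit{compact} null sets, see Remark \ref{r:compact}.

Section~\ref{s:products} provides the analytic tool. This is a family of
infinite products which obey the bound in \eqref{frostman} up to an explicit
loss in a controlled set of directions. In Section~\ref{s:main} we construct
$G$. No single measure shows that $G$ is large; instead, the measure is selected
after the cover has been given. The construction identifies a part of the ideal
of tube-null sets with the ideal of non-dominating subsets of $\en^\en$.
A connection of this kind was found for Haar null sets by Solecki \cite{Sol}.
In Section~\ref{s:cap} we deduce that $\tau$ is not a Choquet capacity, and that
no modification of \eqref{frostman} by a Borel condition characterizes the
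$G_\delta$ sets which are not tube-null.

\section{Tube measure and its dual content}\label{s:tube}

Throughout, $d\ge2$, $\en=\{1,2,\dots\}$, $B$ is the open unit ball of $\er^d$,
and $\omega$ is the volume of the unit ball of $\er^{d-1}$.

\begin{definition}
A \textit{tube} $T$ of radius $r>0$ is the open $r$-neighborhood of a line,
its \textit{axis}. We write $|T|=r^{d-1}$. For $E\subset\er^d$ we define the
\textit{tube measure} and the \textit{weighted tube measure} as
$$
\aligned
\tau(E)&=\inf\Bigl\{\sum_l|T_l|\colon E\subset\bigcup_lT_l\Bigr\},\\
\tau_w(E)&=\inf\Bigl\{\sum_lc_l|T_l|\colon c_l\ge0,\
\sum_lc_l\chi_{T_l}\ge1\text{ on }E\Bigr\},
\endaligned
$$
where the families of tubes are countable. The set $E$ is \textit{tube-null} if
$\tau(E)=0$. A Borel measure $\mu$ on $\er^d$ is \textit{tube-bounded} if
$\mu(T)\le|T|$ for each tube $T$. The \textit{content} of a Borel set $E$ is
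$$
\kappa(E)=\sup\{\mu(E)\colon\mu\text{ is tube-bounded}\}.
$$
\end{definition}

Both $\tau$ and $\tau_w$ are outer measures, and $\kappa\le\tau_w\le\tau$ on
Borel sets. If $\pi$ is the orthogonal projection to a hyperplane, then covering
$\pi(E)$ by balls gives
\begin{equation}\label{projection}
\tau(E)\le\omega^{-1}\mathcal L^{d-1}(\pi(E)).
\end{equation}
In particular, sets of Hausdorff dimension less than $d-1$ are tube-null.

For a function $f$ and a line $\ell$ we write
$$
Xf(\ell)=\omega\int_\ell f\,ds.
$$
By the Fubini theorem,
\begin{equation}\label{fubini}
\Bigl|\int_Tf\,dx\Bigr|\le|T|\,
\sup\{|Xf(\ell)|\colon\ell\text{ is parallel to the axis of }T\}.
\end{equation}

\begin{example}\label{ex:ball}
The classical density $\rho(x)=(\pi\omega)^{-1}(1-|x|^2)^{-1/2}\chi_B(x)$
satisfies $X\rho(\ell)=1$ for each line $\ell$ meeting $B$. Thus $\rho\,dx$ is a
tube-bounded probability measure, and $\kappa(B)=\tau_w(B)=\tau(B)=1$.
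\end{example}

The following duality is obtained by the Hahn--Banach argument which Howroyd
\cite{How} used for Hausdorff measures. It is not needed for the construction,
but it shows what remains true of Frostman's lemma.

\begin{prop}\label{p:duality}
If $K\subset\er^d$ is compact, then $\kappa(K)=\tau_w(K)$. Consequently,
$\kappa$ and $\tau_w$ have the same $F_\sigma$ null sets.
\end{prop}

\begin{proof}
We may assume that $K\ne\emptyset$. For $f\in C(K)$ set
$$
q(f)=\inf\Bigl\{\sum_lc_l|T_l|\colon c_l\ge0,\
\sum_lc_l\chi_{T_l}\ge f\text{ on }K\Bigr\}.
$$
Then $q$ is sublinear, $q(1)=\tau_w(K)$, and $q(f)=0$ if $f\le0$. By the
Hahn--Banach theorem there is a linear functional $L\le q$ with $L(1)=q(1)$. It
is positive, so it is represented by a measure $\mu$ on $K$. As each tube $T$ is
open,
$$
\mu(T)=\sup\{L(f)\colon f\in C(K),\ 0\le f\le\chi_T\}\le|T|.
$$
Hence $\kappa(K)\ge\mu(K)=\tau_w(K)$. The second assertion follows by countable
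subadditivity of $\tau_w$.
\end{proof}

\begin{rmrk}
The pair $\tau_w$, $\kappa$ is analogous to the $1$-modulus and the $1$-plan
content of a family of measures. Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and
Martio \cite{HKMM} proved that those two agree on compact families, and that the
$1$-modulus is discontinuous along increasing sequences.
Corollary \ref{c:choquet} below is the counterpart of the latter fact for tubes.
\end{rmrk}

\section{Products of oscillating densities}\label{s:products}

Multiplying a density by a rapidly oscillating plane wave of mean $1$ has little
effect on its line integrals, except on lines almost parallel to the wave
fronts. We first choose the waves so that no line is exceptional for more than
$d-1$ of them.

\begin{definition}
For $i\in\en$ set
$$
t_i=2^{-i},\qquad v_i=(1,t_i,\dots,t_i^{d-1})\in\er^d,\qquad
\delta_i=d^{-1}2^{-(i+2)(d-1)}.
$$
If $\ell$ is a line with unit direction vector $u$, we write
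$$
I(\ell)=\{i\in\en\colon|u\cdot v_i|<\delta_i\}.
$$
If $T$ is a tube with axis $\ell$, we set $I(T)=I(\ell)$.
\end{definition}

\begin{lemma}\label{l:directions}
Each set $I(\ell)$ has at most $d-1$ elements.
\end{lemma}

\begin{proof}
Assume that $J\subset I(\ell)$ has $d$ elements. Let
$P(t)=\sum_{k=1}^du_kt^{k-1}$, so that $P(t_i)=u\cdot v_i$. By the Lagrange
formula,
$$
P(t)=\sum_{i\in J}P(t_i)\prod_{j\in J\setminus\{i\}}\frac{t-t_j}{t_i-t_j}.
$$
We have $|t_i-t_j|\ge2^{-i-1}$ for $j\ne i$. Therefore the absolute values of
the coefficients of the $i$-th product add up to at most $2^{(i+2)(d-1)}$. It
follows that $\sum_k|u_k|<1$, which contradicts $|u|=1$.
\end{proof}

By a \textit{profile} we mean a smooth $1$-periodic function
$g\colon\er\to[0,\infty)$ with $\int_0^1g=1$. Note that $\|g\|_\infty\ge1$.

\begin{lemma}\label{l:wave}
Let $f\in C_c^\infty(B)$, let $g$ be a profile and $i\in\en$. Set
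$f_\lambda(x)=f(x)\,g(\lambda v_i\cdot x)$. Then
$$
\lim_{\lambda\to\infty}\
\sup\{|Xf_\lambda(\ell)-Xf(\ell)|\colon i\notin I(\ell)\}=0.
$$
\end{lemma}

\begin{proof}
Let $H$ be a primitive of $g-1$. It is periodic, hence bounded. Integration by
parts along a line $\ell$ with $i\notin I(\ell)$ yields
$$
|Xf_\lambda(\ell)-Xf(\ell)|
\le\frac{2\omega\,\|\nabla f\|_\infty\|H\|_\infty}{\lambda\delta_i}.
\qedhere
$$
\end{proof}

The next lemma serves only to reduce the dimension. The idea of using a random
construction for this purpose is taken from \cite{Car} and \cite{SS}.

\begin{lemma}\label{l:thin}
Let $\F$ be a finite family of nonnegative functions from $C_c^\infty(B)$ and
let $\gamma>0$. Then there is a smooth function $w\ge0$ such that
$$
|X(fw)(\ell)-Xf(\ell)|\le\gamma\qquad
\text{for each $f\in\F$ and each line $\ell$},
$$
and $\spt w$ is covered by $N$ balls of radius $r<1$, where
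$Nr^{d-1+\gamma}\le\gamma$.
\end{lemma}

\begin{proof}
The positive constants $c$, $C$ below do not depend on $r$. Fix a nonnegative
$\psi\in C_c^\infty(B)$ with integral $1$. For small $r>0$ let
$N=\lceil r^{1-d-\gamma/2}\rceil$. Choose $x_1,\dots,x_N$ independently and
uniformly in $2B$, and set
$$
w(x)=\frac{\mathcal L^d(2B)}{N}\sum_{k=1}^Nr^{-d}\psi\Bigl(\frac{x-x_k}r\Bigr).
$$
The expectation of $w(x)$ is $1$ for $x\in B$. For fixed $f$ and $\ell$, the
number $X(fw)(\ell)$ is the average of $N$ independent random variables with
values in $[0,Cr^{1-d}]$ and with expectation $Xf(\ell)\le C$. Their variance is
thus at most $C^2r^{1-d}$. By the Bernstein inequality,
$$
\mathbb P\bigl(|X(fw)(\ell)-Xf(\ell)|>\gamma/2\bigr)
\le2\exp(-cNr^{d-1})\le2\exp(-cr^{-\gamma/2}).
$$
The function $f(w-1)$ is supported in $B$, and for every choice of the points
it is $Cr^{-d-1}$-Lipschitz. Hence the bound $\gamma$ on all lines follows from
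the bound $\gamma/2$ on a fixed $cr^{d+1}$-net in the set of lines meeting $B$.
The size of such a net is polynomial in $1/r$. So, for small $r$, all the
required inequalities hold simultaneously with positive probability. Finally,
$Nr^{d-1+\gamma}\to0$ as $r\to0$.
\end{proof}

\begin{prop}\label{p:products}
Let $0<\eta<\frac12$ and let $\G_i$, $i\in\en$, be nonempty finite sets of
profiles. Then there are numbers $\lambda_i\ge1$ and a compact set $Z\subset B$
with $\dim_HZ\le d-1$ which have the following property. For each choice of
$g_i\in\G_i$, $i\in\en$, there is a finite Borel measure $\mu$ on $Z$ such that
\begin{enumerate}[\rm(a)]
\item $\mu(Z)\ge1-2\eta$,
\item $\lambda_iv_i\cdot x\in\spt g_i$ for each $x\in\spt\mu$ and $i\in\en$,
\item $\mu(T)\le(1+\eta)\,|T|\prod_{i\in I(T)}\|g_i\|_\infty$ for each tube $T$.
\end{enumerate}
\end{prop}

\begin{proof}
With $\rho$ as in Example \ref{ex:ball}, choose $f_0\in C_c^\infty(B)$ such that
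$0\le f_0\le\rho$ and $\int f_0\ge1-\eta$. Then $Xf_0\le1$. Set $\F_0=\{f_0\}$.

Suppose that the finite family $\F_{i-1}$ has been defined. Let $w_i$ be given
by Lemma \ref{l:thin} for $\F_{i-1}$ and $\gamma_i=2^{-i-1}\eta$. Let $\F_i$
consist of the functions
$$
x\mapsto f(x)\,w_i(x)\,g(\lambda_iv_i\cdot x),\qquad f\in\F_{i-1},\ g\in\G_i.
$$
Here we use Lemma \ref{l:wave} to take $\lambda_i\ge1$ so large that the last
factor changes $X(fw_i)(\ell)$ by at most $\gamma_i$ whenever
$i\notin I(\ell)$. This is possible as there are only finitely many pairs
$(f,g)$. Set
$$
Z=\spt f_0\cap\bigcap_i\spt w_i.
$$
Since $\gamma_i\to0$, the covers from Lemma \ref{l:thin} show that
$\dim_HZ\le d-1$.

Now let $g_i\in\G_i$ be given, and define
$f_i(x)=f_{i-1}(x)w_i(x)g_i(\lambda_iv_i\cdot x)$. Then $f_i\in\F_i$ and
\begin{align}
|Xf_i(\ell)-Xf_{i-1}(\ell)|&\le2^{-i}\eta&&\text{if }i\notin I(\ell),
\label{good}\\
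Xf_i(\ell)&\le\|g_i\|_\infty\bigl(Xf_{i-1}(\ell)+2^{-i}\eta\bigr)
&&\text{if }i\in I(\ell).\notag
\end{align}
As $\|g_i\|_\infty\ge1$, induction gives
\begin{equation}\label{xray}
Xf_m(\ell)\le(1+\eta)\prod_{i\in I(\ell)}\|g_i\|_\infty,\qquad m\in\en.
\end{equation}
Lines parallel to $v_i$ satisfy $i\notin I(\ell)$, and $B$ lies in a tube of
radius $1$ in this direction. Thus \eqref{good} and \eqref{fubini} imply
$|\int f_i-\int f_{i-1}|\le2^{-i}\eta$, so that
$1-2\eta\le\int f_m\le1+\eta$ for all $m$.

Let $\mu$ be a weak* limit of a subsequence of the measures $f_m\,dx$. Their
supports form a decreasing sequence of compact sets, so
$\spt\mu\subset\bigcap_m\spt f_m\subset Z$. This gives (a) and (b). Tubes are
open, so (c) follows from \eqref{xray} and \eqref{fubini}.
\end{proof}

\section{Tube-null sets and dominating families}\label{s:main}

\begin{definition}
A set $D\subset\en^\en$ is \textit{dominating} if for each $m\in\en^\en$ there
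is $s\in D$ such that $s_n\ge m_n$ for all but finitely many $n$.
\end{definition}

\begin{thm}\label{t:main}
Let $0<\ep<1$. There are a $G_\delta$ set $G\subset B$ and a continuous mapping
$\sigma\colon G\to\en^\en$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\tau(G)\ge\tau_w(G)\ge1-\ep$ and $\dim_HG=d-1$.
\item If $D\subset\en^\en$ is dominating, then $\tau_w(\sigma^{-1}(D))>0$.
\item If $D\subset\en^\en$ is not dominating, then $\tau(\sigma^{-1}(D))=0$.
\end{enumerate}
\end{thm}

We first describe the construction. Set $C_d=2^d/\omega$ and fix
$\eta\in(0,\frac12)$ so small that
\begin{equation}\label{eta}
\frac{1-2\eta-\eta(1+\eta)}{(1+\eta)^d}\ge1-\ep,\qquad C_d\,\eta\le\ep.
\end{equation}
For $n\in\en$ let $p_n=2^{-n-2}\eta$ and
$$
A_n=[2p_n,1-p_n]+\zet,\qquad F_n=[0,p_n]+\zet.
$$
These are disjoint closed subsets of $\er$. Since $(1+\eta)(1-3p_n)>1$, there
are profiles $a_n$, $b_n$ such that
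$$
\spt a_n\subset A_n,\quad\|a_n\|_\infty\le1+\eta,\qquad
\spt b_n\subset F_n,\quad\|b_n\|_\infty\le2/p_n.
$$
Fix a bijection between $\en$ and $\en\times\en$, and use it to identify the
indices $i$ of Section~\ref{s:products} with pairs $(n,j)$. Apply Proposition
\ref{p:products} with $\G_{(n,j)}=\{a_n,b_n\}$ to obtain $Z$ and
$\lambda_{(n,j)}$. Write
$$
\ff_{n,j}(x)=\lambda_{(n,j)}\,v_{(n,j)}\cdot x.
$$
For $n,k\in\en$ we consider the compact sets
$$
K_{n,k}=\{x\in Z\colon\ff_{n,j}(x)\in A_n\text{ for }j<k,\quad
\ff_{n,j}(x)\in F_n\text{ for }j\ge k\}.
$$
For fixed $n$ they are pairwise disjoint. We define
$$
G=\bigcap_n\bigcup_kK_{n,k}.
$$
For $x\in G$ we let $\sigma_n(x)$ be the unique $k$ with $x\in K_{n,k}$, and we
set $\sigma=(\sigma_n)_n$.

\begin{lemma}\label{l:topology}
The set $G$ is $G_\delta$ and $\sigma$ is continuous.
\end{lemma}

\begin{proof}
Fix $n$. Let $Y_n$ be the set of all $x\in Z$ such that, for each $j$,
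$$
\ff_{n,j}(x)\in A_n\quad\text{or}\quad
\ff_{n,j}(x),\ \ff_{n,j+1}(x)\in F_n.
$$
Then $Y_n$ is closed and
$$
\bigcup_kK_{n,k}=Y_n\setminus\{x\colon\ff_{n,j}(x)\in A_n\text{ for each }j\}.
$$
This is a difference of closed sets, hence $G$ is $G_\delta$. Further, the set
$$
\{x\in G\colon\sigma_n(x)=k\}
=\{x\in G\colon\ff_{n,j}(x)\notin F_n\text{ for }j<k,\quad
\ff_{n,k}(x)\notin A_n\}
$$
is open in $G$. So each $\sigma_n$ is continuous.
\end{proof}

\begin{lemma}\label{l:upper}
For all $n,m\in\en$ we have
$\tau\bigl(\bigcup_{k\le m}K_{n,k}\bigr)\le C_d\,p_n$.
\end{lemma}

\begin{proof}
The union is contained in $E=\{x\in B\colon\ff_{n,m}(x)\in F_n\}$. In suitable
orthonormal coordinates $\ff_{n,m}(x)=\Lambda x_1$ with $\Lambda\ge1$. At most
$2\Lambda+2$ components of $F_n$ meet $[-\Lambda,\Lambda]$. Thus the set
$\{x_1\in[-1,1]\colon\Lambda x_1\in F_n\}$ has measure at most $4p_n$. The
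projection of $E$ along the $x_d$-axis therefore has measure at most
$2^{d-2}\cdot4p_n$, and we apply \eqref{projection}.
\end{proof}

Now we turn to lower estimates. Given $s\in\en^\en$, let $\mu_s$ be a measure
provided by Proposition \ref{p:products} for the choice
$$
g_{(n,j)}=\begin{cases}a_n,&j<s_n,\\ b_n,&j\ge s_n.\end{cases}
$$
By properties (a) and (b),
\begin{equation}\label{fiber}
\spt\mu_s\subset\bigcap_nK_{n,s_n}=\sigma^{-1}(\{s\}),\qquad
\mu_s(G)\ge1-2\eta.
\end{equation}

\begin{lemma}\label{l:lower}
Let $\Phi=\sum_lc_l\chi_{T_l}$, where $T_l$ are tubes, $c_l\ge0$ and
$S:=\sum_lc_l|T_l|<\infty$. Then there is $m\in\en^\en$ such that
\begin{equation}\label{atm}
\int\Phi\,d\mu_m\le(1+\eta)^dS+\eta(1+\eta).
\end{equation}
Moreover, $\int\Phi\,d\mu_s<\infty$ whenever $s_n\ge m_n$ for all but finitely
many $n$.
\end{lemma}

\begin{proof}
Set
$$
S_{n,j}=\sum_{l\colon(n,j)\in I(T_l)}c_l|T_l|,\qquad
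R_n(k)=\Bigl(\frac2{p_n}\Bigr)^{d-1}\sum_{j\ge k}S_{n,j}.
$$
By Lemma \ref{l:directions}, $\sum_{n,j}S_{n,j}\le(d-1)S<\infty$. Hence each
$R_n(k)$ is finite, and $R_n(k)\to0$ as $k\to\infty$. Choose $m_n$ such that
$R_n(m_n)\le2^{-n}\eta$.

Let $s\in\en^\en$ be arbitrary. Call an index $(n,j)$ \textit{late} if
$j\ge s_n$. We estimate $\mu_s(T)$ by Proposition \ref{p:products}(c), where the
product has at most $d-1$ factors. If $I(T)$ contains no late index, then each
factor is at most $1+\eta$, and
$$
\mu_s(T)\le(1+\eta)^d|T|.
$$
Otherwise, let $(n,j)$ be a late index in $I(T)$ with the largest $n$. The
sequence $(p_n)_n$ decreases and $1+\eta\le2/p_n$. Thus each factor is at most
$2/p_n$, and
$$
\mu_s(T)\le(1+\eta)\Bigl(\frac2{p_n}\Bigr)^{d-1}|T|.
$$
If $T=T_l$ is of the second kind, then $c_l|T_l|$ is one of the terms of
$S_{n,j}$. Summing over $l$ we obtain
\begin{equation}\label{key}
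\int\Phi\,d\mu_s=\sum_lc_l\,\mu_s(T_l)
\le(1+\eta)^dS+(1+\eta)\sum_nR_n(s_n).
\end{equation}
For $s=m$ this gives \eqref{atm}. If $s_n\ge m_n$ for all large $n$, then
$R_n(s_n)\le2^{-n}\eta$ for these $n$, so the series in \eqref{key} converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The topological assertions are contained in Lemma \ref{l:topology}.

(i) Let $\Phi$ and $S$ be as in Lemma \ref{l:lower}, with $\Phi\ge1$ on $G$. By
\eqref{fiber} and \eqref{atm},
$$
1-2\eta\le\int\Phi\,d\mu_m\le(1+\eta)^dS+\eta(1+\eta).
$$
In view of \eqref{eta} we get $S\ge1-\ep$. Hence $\tau_w(G)\ge1-\ep$. In
particular $G$ is not tube-null, so $\dim_HG\ge d-1$. The opposite inequality
holds as $G\subset Z$.

(ii) Assume that $D$ is dominating and $\tau_w(\sigma^{-1}(D))=0$. Adding up
weighted covers of costs at most $2^{-k}$, $k\in\en$, we find $\Phi$ as in
Lemma \ref{l:lower} such that $\Phi=\infty$ on $\sigma^{-1}(D)$. Let $m$ be
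given by that lemma, and choose $s\in D$ with $s_n\ge m_n$ for all large $n$.
Then $\int\Phi\,d\mu_s<\infty$. However, by \eqref{fiber}, $\mu_s$ is a nonzero
measure supported in $\sigma^{-1}(D)$, a contradiction.

(iii) If $D$ is not dominating, there is $m\in\en^\en$ such that each $s\in D$
satisfies $s_n<m_n$ for infinitely many $n$. Then, for each $N\in\en$,
$$
\sigma^{-1}(D)\subset\bigcup_{n\ge N}\ \bigcup_{k\le m_n}K_{n,k}.
$$
By Lemma \ref{l:upper}, $\tau(\sigma^{-1}(D))\le C_d\sum_{n\ge N}p_n$, and we
let $N\to\infty$.
\end{proof}

\section{Capacitability and Frostman's lemma}\label{s:cap}

We keep $\ep$, $G$ and $\sigma$ from Theorem \ref{t:main}. The following
corollary answers the two questions from the introduction.

\begin{cor}\label{c:frostman}
Each compact subset of $G$ is tube-null, and each finite Borel measure on $G$ is
carried by a tube-null set. In particular,
$$
\kappa(G)=0<1-\ep\le\tau_w(G)\le\tau(G).
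$$
\end{cor}

\begin{proof}
If $K\subset G$ is compact, then each $\sigma_n$ is bounded on $K$. Thus
$\sigma(K)$ is not dominating, and $\tau(K)=0$ by Theorem \ref{t:main}(iii). By
inner regularity, a finite Borel measure on $G$ is carried by a countable union
of compact subsets of $G$. Finally, a tube-bounded measure is finite on $B$ and
vanishes on tube-null Borel sets, so it vanishes on $G$.
\end{proof}

A Choquet capacity is required to be continuous along increasing sequences of
sets, see \cite{Choq} or \cite[Section 30]{Kec}. For tube measure this fails
almost as badly as it can, already for compact sets.

\begin{cor}\label{c:choquet}
There are compact sets $E_1\subset E_2\subset\dots\subset B$ such that
$$
\tau(E_m)\le\ep\ \text{ for each }m,\qquad
\tau_w\Bigl(\bigcup_mE_m\Bigr)\ge1-\ep.
$$
Hence neither $\tau$ nor $\tau_w$ is comparable to a Choquet capacity.
\end{cor}

\begin{proof}
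Set $E_m=\bigcup_{k\le m}K_{1,k}$. Then $\tau(E_m)\le C_dp_1\le\ep$ by Lemma
\ref{l:upper} and \eqref{eta}, while $\bigcup_mE_m\supset G$. The last assertion
follows as $\ep$ is arbitrary.
\end{proof}

One might try to save Frostman's lemma by allowing other measures, or other
objects, as witnesses of $\tau(E)>0$. To see that this is impossible, we use the
usual coding of $G_\delta$ sets. Let $(B_k)_k$ enumerate the open balls with
rational centers and radii, and for $\alpha\in\{0,1\}^{\en\times\en}$ set
$$
G_\alpha=\bigcap_m\ \bigcup\{B_k\colon\alpha(m,k)=1\}.
$$
Each $G_\delta$ subset of $\er^d$ is of this form. The passage from trees to
dominating families in the next proof goes back to Hjorth, and was applied to
Haar null sets in \cite{Sol}.

\begin{thm}\label{t:analytic}
Neither $\{\alpha\colon\tau(G_\alpha)>0\}$ nor
$\{\alpha\colon\tau_w(G_\alpha)>0\}$ is an analytic set.
\end{thm}

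\begin{proof}
Let $\Tr$ be the Polish space of trees on $\en$. The trees without an infinite
branch form a non-analytic subset of $\Tr$, see \cite[Theorem 27.1]{Kec}. For
$t\in\Tr$ let $D_t$ consist of all $s\in\en^\en$ such that, for each $m\in\en$,
\begin{equation}\label{tree}
\text{$t$ has no infinite branch $\beta$ with
$\beta_n\le\max\{s_n,m\}$ for all $n$.}
\end{equation}
If $t$ has no infinite branch, then $D_t=\en^\en$ and $\sigma^{-1}(D_t)=G$. If
$t$ has an infinite branch $\beta$, then each $s\in D_t$ satisfies
$s_n<\beta_n$ for infinitely many $n$. In this case $D_t$ is not dominating and
$\sigma^{-1}(D_t)$ is tube-null.

By the K\"onig lemma, \eqref{tree} holds if and only if, for some $N$, the tree
$t$ contains no node $(\beta_1,\dots,\beta_N)$ with
$\beta_n\le\max\{s_n,m\}$ for $n\le N$. For fixed $m$ this is an open condition
on $(t,s)$. Since $G$ is $G_\delta$ and $\sigma$ is continuous, there are open
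sets $O_m\subset\Tr\times\er^d$ such that
$$
\{(t,x)\colon x\in G,\ \sigma(x)\in D_t\}=\bigcap_mO_m.
$$
Define $\alpha_t$ by setting $\alpha_t(m,k)=1$ if and only if
$\{t\}\times\overline{B_k}\subset O_m$. By compactness of $\overline{B_k}$ this
is an open condition on $t$, so the mapping $t\mapsto\alpha_t$ is Borel.
Moreover, $G_{\alpha_t}=\sigma^{-1}(D_t)$. Thus the preimage of either set from
the statement under this mapping is the set of trees without an infinite
branch. Borel preimages of analytic sets are analytic, and the assertion
follows.
\end{proof}

\begin{rmrk}
By Theorem \ref{t:analytic}, there are no Polish space $W$ and Borel set
$\mathcal R\subset\{0,1\}^{\en\times\en}\times W$ such that
$$
\tau(G_\alpha)>0\iff(\alpha,w)\in\mathcal R\ \text{ for some }w\in W.
$$
The classical Frostman lemma is an equivalence of exactly this form for
Hausdorff measures, with $W$ the space of probability measures.
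\end{rmrk}

\begin{rmrk}\label{r:compact}
For weighted tube measure the picture is now complete. The implication
$\tau_w(E)>0\implies\kappa(E)>0$ holds for $F_\sigma$ sets by Proposition
\ref{p:duality}, and it fails for $G_\delta$ sets by Corollary
\ref{c:frostman}. For $\tau$ the implication fails for $G_\delta$ sets as well.
We do not know whether it holds for compact sets. By Proposition
\ref{p:duality}, this amounts to asking whether $\tau_w(K)=0$ implies
$\tau(K)=0$ for compact $K$. Our lower estimates are all valid for weighted
covers, so they cannot decide this.
\end{rmrk}

\end{document}
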